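\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZN}{\Z^{N}_{\downarrow}}
\newcommand{\U}{\mathrm U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of the Douglas--Kazakov phase transition]
{A short proof of the Douglas--Kazakov phase transition\\[4pt]
{\scriptsize The branching of a slit in the half-plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof that the large $N$ free energy of the
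Brownian bridge on $\U(N)$, or equivalently of Yang--Mills theory on the
two-dimensional sphere, has a third order phase transition at $T=\pi^{2}$. We
read the dominant density, its minimality and its second moment off one
Schwarz--Christoffel integral, which describes a vertical slit that branches when
it reaches the height $\pi$. Beyond the character expansion of the heat kernel,
the proof uses only elementary estimates, Cauchy's theorem and three power series.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The large $N$ free energy of the $\U(N)$ Yang--Mills theory on a sphere of area $T$
was computed in 1993 by Douglas and Kazakov \cite{DK}. They obtained one analytic
expression for $T<\pi^{2}$ and another for $T>\pi^{2}$, and observed that the two
agree at $\pi^{2}$ to the second order but not to the third. The partition function
of this theory is the heat kernel of $\U(N)$ evaluated at the identity, which is
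also the normalising constant of the unitary Brownian bridge of lifetime $T$. Their
discovery can therefore be stated without any reference to gauge fields.

Here is the statement. Let $(X_{t})_{t\geq 0}$ be the Brownian motion on the space
of $N\times N$ Hermitian matrices associated with the scalar product
$\langle X,Y\rangle=N\Tr(XY)$. The Brownian motion on $\U(N)$ is defined by
\[
dU_{t}=iU_{t}\,dX_{t}-\tfrac12 U_{t}\,dt,\qquad U_{0}=I_{N}.
\]
For $T>0$, we write $p_{N,T}$ for the smooth density of the law of $U_{T}$ with
respect to the normalised Haar measure.

\begin{theorem}\label{main}
For every $T>0$, the limit
\[
F(T)=\lim_{N\to\infty}\frac{1}{N^{2}}\log p_{N,T}(I_{N})
\]
exists. The function $F$ is of class $C^{2}$ on $(0,\infty)$, it is real analytic on
$(0,\infty)\setminus\{\pi^{2}\}$, and
\[
\lim_{T\uparrow\pi^{2}}F^{(3)}(T)=-\frac{1}{\pi^{6}},\qquad
\lim_{T\downarrow\pi^{2}}F^{(3)}(T)=-\frac{3}{\pi^{6}}.
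\]
\end{theorem}

This is Theorem 1.1 of L\'evy and Ma\"\i da \cite{LM}, with analyticity in place of
smoothness. (Their statement also mentions $T=0$. There the law of $U_{T}$ is a Dirac
mass, and every term of the sequence can only be given the value $+\infty$.)

A rigorous derivation of the free energy was given by Boutet de Monvel and Shcherbina
\cite{BS}. Liechty and Wang \cite{LW} established the transition for the eigenvalues
of the bridge, by a Riemann--Hilbert analysis of discrete orthogonal polynomials. The
proof of Theorem \ref{main} in \cite{LM} starts from a large deviation principle of
Guionnet and Ma\"\i da \cite{GM}, which leads to a minimisation problem under
constraint. The support of the minimiser is located with the theory of Dragnev and Saff
\cite{DS}, two duality arguments and the Mhaskar--Saff functional. Its density is
expressed by an elliptic integral of the third kind, and its energy is evaluated in
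closed form and differentiated three times. For recent work on discrete Coulomb gases,
including this one, we refer to \cite{BGG}.

We keep the minimisation problem and dispense with these tools. In Section
\ref{sec:sum}, each term of the character expansion is identified, up to a uniform
factor $e^{O(N)}$, with the Boltzmann weight of an admissible density. This gives the
limit without a large deviation principle. In Section \ref{sec:min}, we work with the
derivative of the Stieltjes transform, which is algebraic. All the inequalities
required of a minimiser then follow from the sign of $x^{2}-\gamma^{2}$, for a certain
number $\gamma$, and the two phases are treated together. In Section
\ref{sec:transition}, we obtain the jump from the Taylor coefficients of order at most
two of three explicit series. The minimal energy is never computed, and neither the
existence nor the uniqueness of a minimiser has to be known in advance.

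Several of the ingredients are borrowed. The minimiser, its parameters and the formula
for $F'$ are those of Douglas and Kazakov, in another notation. The idea of obtaining
$F'$ from the expansion of the Stieltjes transform at infinity is also theirs; see
\cite{CFV} for a general discussion of this shortcut. The closest rigorous precedent
for Section \ref{sec:min} is in \cite{LW}, where the minimiser is constructed from
incomplete elliptic integrals and Legendre's relation, and the variational conditions
are then checked. Building a limit shape from a map onto a slit domain is a device
used by Nekrasov and Okounkov \cite[Section 4.7]{NO} for another model. Writing the
logarithm of a dimension as the energy of a step function goes back to Logan and Shepp
\cite{LS} and Vershik and Kerov \cite{VK}, and general versions of Proposition
\ref{limit} are proved in \cite{Joh,GM}. What we contribute is the short route through
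these ideas. None of the results of these papers is used below.

{\sl Section \ref{sec:guess}, set in slanted type, explains how the minimiser can be
guessed. It is not part of the proof.}

\section{The partition function}\label{sec:sum}

\subsection{The character expansion}
Let $\ZN$ be the set of integer vectors $\ell=(\ell_{1}>\dots>\ell_{N})$, and set
$\ell^{0}=(N-1,\dots,1,0)$ and $V(\ell)=\prod_{i<j}(\ell_{i}-\ell_{j})$. The one result
that we quote is the classical expansion of the heat kernel in characters
\cite[Theorem 4.4]{Liao}. With Weyl's dimension formula and the value of the Casimir
operator, it reads
\begin{equation}\label{char}
p_{N,T}(I_{N})=\sum_{\ell\in\ZN}e^{-\frac T2 c_{2}(\ell)}\frac{V(\ell)^{2}}{V(\ell^{0})^{2}},
\qquad
c_{2}(\ell)=\frac1N\sum_{i=1}^{N}\Big(\ell_{i}-\frac{N-1}{2}\Big)^{2}-\frac{N^{2}-1}{12}.
\end{equation}

\subsection{From integer vectors to densities}
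For a bounded measurable function $f:\R\to\R$ with compact support, set
\[
\cE(f)=-\iint\log|x-y|\,f(x)f(y)\,dx\,dy,\qquad v(f)=\int x^{2}f(x)\,dx,
\]
and $\cI_{T}(f)=\cE(f)+\frac T2v(f)$. Let $\cL$ be the set of compactly supported
probability densities with values in $[0,1]$, and define
\[
M(T)=\inf_{\rho\in\cL}\cI_{T}(\rho).
\]
Since $\log|x-y|\leq|x|+|y|$, we have $M(T)\geq-2/T$. As a finite infimum of affine
functions, $M$ is concave, hence continuous, on $(0,\infty)$.

Divide the real line into the cells
$\big[\frac nN-\frac12,\frac{n+1}{N}-\frac12\big)$, $n\in\Z$. For $\ell\in\ZN$, let
$\rho_{\ell}$ be the indicator function of the union of the cells with indices
$\ell_{1},\dots,\ell_{N}$. It belongs to $\cL$.

\begin{lemma}\label{term}
Uniformly in $\ell\in\ZN$, the term of index $\ell$ in \eqref{char} is equal to
\[
\exp\Big(N^{2}\Big(\frac{T}{24}+\frac32-\cI_{T}(\rho_{\ell})\Big)+O(N)\Big).
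\]
\end{lemma}

\begin{proof}
Integrating $x^{2}$ over each cell gives
\begin{equation}\label{moment}
N^{2}v(\rho_{\ell})=\frac1N\sum_{i=1}^{N}\Big(\ell_{i}-\frac{N-1}{2}\Big)^{2}+\frac1{12},
\end{equation}
so that $c_{2}(\ell)=N^{2}\big(v(\rho_{\ell})-\frac1{12}\big)$. Next,
\[
N^{2}\cE(\rho_{\ell})=N^{2}\log N-\sum_{i,j=1}^{N}\lambda(\ell_{i}-\ell_{j}),
\quad\text{where}\quad
\lambda(n)=\int_{0}^{1}\!\!\int_{0}^{1}\log|n+s-t|\,ds\,dt.
\]
We have $\lambda(0)=-\frac32$. For $n\neq0$, exchanging $s$ and $t$ shows that
\[
\lambda(n)-\log|n|=\frac12\int_{0}^{1}\!\!\int_{0}^{1}
\log\Big(1-\frac{(s-t)^{2}}{n^{2}}\Big)ds\,dt=O(n^{-2}).
\]
For each $i$, the integers $\ell_{i}-\ell_{j}$ are distinct, so the sum over $j$ of
these errors is bounded by an absolute constant. Hence
$\log V(\ell)^{2}=N^{2}\log N-N^{2}\cE(\rho_{\ell})+O(N)$. We conclude by subtracting
the same equality for $\ell^{0}$: the function $\rho_{\ell^{0}}$ is the indicator of
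$[-\frac12,\frac12)$, and its energy is $-\lambda(0)=\frac32$.
\end{proof}

\subsection{Existence of the free energy}

\begin{proposition}\label{limit}
For every $T>0$, the limit $F(T)$ exists and equals $\frac{T}{24}+\frac32-M(T)$.
\end{proposition}

\begin{proof}
By Lemma \ref{term}, we must prove that $N^{-2}\log S_{N}\to-M(T)$, where
$S_{N}=\sum_{\ell}e^{-N^{2}\cI_{T}(\rho_{\ell})}$.

For $0<\varepsilon<T/2$, we have
$\cI_{T}(\rho_{\ell})\geq M(T-2\varepsilon)+\varepsilon v(\rho_{\ell})$. By
\eqref{moment},
\[
e^{N^{2}M(T-2\varepsilon)}S_{N}\leq
\Big(\sum_{n\in\Z}e^{-\frac{\varepsilon}{N}(n-\frac{N-1}{2})^{2}}\Big)^{N}
\leq\big(1+\sqrt{\pi N/\varepsilon}\big)^{N}.
\]
Letting $N\to\infty$ and then $\varepsilon\to0$ gives
$\limsup N^{-2}\log S_{N}\leq-M(T)$.

Conversely, fix $\rho\in\cL$ and choose $x_{1}>\dots>x_{N}$ such that
$\int_{x_{i}}^{\infty}\rho=(i-\frac12)/N$. Since $\rho\leq1$, these points are at least
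$1/N$ apart, so they lie in distinct cells, whose indices form a vector $\ell\in\ZN$.
As $N\to\infty$, the measures $\frac1N\sum_{i}\delta_{x_{i}}$, and with them the
densities $\rho_{\ell}$, converge weakly to $\rho$. All these densities are supported
in a fixed compact interval $J$, so that
\[
\iint k(x,y)\rho_{\ell}(x)\rho_{\ell}(y)\,dx\,dy\longrightarrow
\iint k(x,y)\rho(x)\rho(y)\,dx\,dy
\]
for every continuous function $k$ on $J^{2}$. The densities being bounded by $1$, this
extends by approximation to every $k\in L^{1}(J^{2})$, and in particular to
$\log|x-y|$. Thus $\cI_{T}(\rho_{\ell})\to\cI_{T}(\rho)$. Keeping this single term in
$S_{N}$ gives $\liminf N^{-2}\log S_{N}\geq-\cI_{T}(\rho)$, and $\rho$ is arbitrary.
\end{proof}

\section{The dominant density}\label{sec:min}

\subsection{A criterion of minimality}
We need only the easy half of the Euler--Lagrange characterisation of the minimiser.
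It is classical (see \cite{DS}), and we recall its proof.

\begin{lemma}\label{criterion}
Let $\rho\in\cL$ and $W(x)=\frac T4x^{2}-\int\log|x-y|\,\rho(y)\,dy$. Assume that for
some real number $w$, one has $\rho=1$ on $\{W<w\}$ and $\rho=0$ on $\{W>w\}$. Then
$\cI_{T}(\rho)=M(T)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\cL$ and $f=\sigma-\rho$. Since $\int f=0$,
\[
\cI_{T}(\sigma)-\cI_{T}(\rho)=2\int(W-w)f+\cE(f).
\]
By assumption, $(W-w)f\geq0$ everywhere. Moreover,
$-\log|x|=\int_{0}^{\infty}(e^{-sx^{2}}-e^{-s})\frac{ds}{2s}$, with an integrand whose
sign does not depend on $s$. Fubini's theorem and $\int f=0$ therefore give
\[
\cE(f)=\int_{0}^{\infty}\Big(\iint e^{-s(x-y)^{2}}f(x)f(y)\,dx\,dy\Big)\frac{ds}{2s},
\]
which is non-negative because a Gaussian has a positive Fourier transform.
\end{proof}

{\sl
\subsection{Derivation of a candidate}\label{sec:guess}
Given $\rho$, consider the function $\Phi(z)=\frac T2z-\int\frac{\rho(y)}{z-y}\,dy$ on
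the upper half-plane. Its boundary value is $W'+i\pi\rho$. The criterion asks that, at
each point of the real line, one have $\rho=0$, or $\rho=1$, or $W'=0$. In other words,
$\Phi$ should send the real line into the union of the real axis, the horizontal line
at height $\pi$, and the vertical segment which joins them through the origin.

The two simplest possibilities are drawn in Figure \ref{slit}. In the second, the image
of the real line turns through a right angle at four points $\pm\alpha,\pm\beta$, and
turns back at two points $\pm\gamma$. The Schwarz--Christoffel formula then suggests that
\[
\Phi'(z)=\frac T2\,\frac{z^{2}-\gamma^{2}}{\sqrt{(z^{2}-\alpha^{2})(z^{2}-\beta^{2})}},
\]
and the first picture is the case $\alpha=\gamma=0$. For the three parameters we have
three conditions: $\rho$ has mass $1$, the slit has height $\pi$, and the path comes back
to $i\pi$ after running along an arm.
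}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\draw[very thick] (-2.5,0)--(2.5,0);
\draw[very thick] (0,0)--(0,1.2);
\draw[dotted] (-2.5,1.8)--(2.5,1.8);
\fill (0,0) circle (2pt) node[below] {$\Phi(\pm\beta)=0$};
\fill (0,1.2) circle (2pt) node[right] {$\Phi(0)=i\sqrt T$};
\begin{scope}[xshift=6.6cm]
\draw[very thick] (-2.5,0)--(2.5,0);
\draw[very thick] (0,0)--(0,1.8);
\draw[very thick] (-1.7,1.8)--(1.7,1.8);
\draw[dotted] (-2.5,1.8)--(2.5,1.8);
\fill (0,0) circle (2pt) node[below] {$\Phi(\pm\beta)=0$};
\fill (0,1.8) circle (2pt) node[above] {$\Phi(0)=\Phi(\pm\alpha)=i\pi$};
\fill (1.7,1.8) circle (2pt) node[below] {$\Phi(\gamma)$};
\fill (-1.7,1.8) circle (2pt) node[below] {$\Phi(-\gamma)$};
\end{scope}
\end{tikzpicture}
\caption{\label{slit}The image of the real line for $T<\pi^{2}$ (left) and for
$T>\pi^{2}$ (right).}
\end{figure}

\subsection{The three parameters}
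Set $a_{n}=4^{-n}\binom{2n}{n}$ for $n\geq0$, and $a_{-1}=0$. For $|m|<1$, define
\begin{equation}\label{series}
\begin{aligned}
A(m)&=\sum_{n\geq0}a_{n}^{2}\,m^{n}&&=1+\tfrac14m+\tfrac9{64}m^{2}+O(m^{3}),\\
B(m)&=\sum_{n\geq0}(a_{n}-a_{n-1})^{2}\,m^{n}&&=1+\tfrac14m+\tfrac1{64}m^{2}+O(m^{3}),\\
C(m)&=\sum_{n\geq0}a_{n}a_{n-1}\,m^{n}&&=\tfrac12m+O(m^{2}).
\end{aligned}
\end{equation}
Expanding the square shows that $B=(1+m)A-2C$. Since $(1-x)^{-1/2}=\sum_{n}a_{n}x^{n}$
and $\int_{0}^{\pi/2}\sin^{2n}\theta\,d\theta=\frac\pi2a_{n}$, we also have
\begin{equation}\label{integrals}
\frac\pi2A(m)=\int_{0}^{\pi/2}\frac{d\theta}{\sqrt{1-m\sin^{2}\theta}},\qquad
\frac\pi2C(m)=\int_{0}^{\pi/2}\frac{m\sin^{2}\theta\;d\theta}{\sqrt{1-m\sin^{2}\theta}}.
\end{equation}

The series $AB=1+\frac12m+\cdots$ has positive coefficients, and it tends to infinity
as $m\uparrow1$ because $A$ does, by \eqref{integrals}. Therefore the equation
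\begin{equation}\label{Tm}
T=\pi^{2}A(m)B(m)
\end{equation}
has a unique solution $m=m(T)\in[0,1)$ for each $T\geq\pi^{2}$. By the inverse function
theorem, $m(T)$ extends analytically to an open interval containing $[\pi^{2},\infty)$,
and
\begin{equation}\label{mT}
m(T)=\frac{2}{\pi^{2}}(T-\pi^{2})+O\big((T-\pi^{2})^{2}\big).
\end{equation}

We now define three non-negative numbers $\alpha,\beta,\gamma$ by
\begin{equation}\label{param}
\begin{aligned}
&\beta=\frac{2}{\sqrt T},&&\alpha=0,&&\gamma=0&&\text{if }T\leq\pi^{2},\\
&\beta=\frac{2}{\pi B},\quad&&\alpha^{2}=m\beta^{2},\quad&&\gamma^{2}=\frac CA\,\beta^{2}\quad&&\text{if }T>\pi^{2},
\end{aligned}
\end{equation}
the series being evaluated at $m=m(T)$. Let us write
\[
s_{j}=\alpha^{2j}+\beta^{2j}-2\gamma^{2j},\qquad
r(x)=\big|(x^{2}-\alpha^{2})(x^{2}-\beta^{2})\big|^{1/2}.
\]

\begin{lemma}\label{conditions}
For every $T>0$, one has $s_{1}=4/T$. If $T>\pi^{2}$, then $0<\gamma<\alpha<\beta$ and
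\begin{equation}\label{periods}
\int_{0}^{\alpha}\frac{dx}{r(x)}=\frac T4,\qquad
\int_{0}^{\alpha}\frac{x^{2}-\gamma^{2}}{r(x)}\,dx=0.
\end{equation}
\end{lemma}

\begin{proof}
The case $T\leq\pi^{2}$ is clear. If $T>\pi^{2}$, then $0<\alpha<\beta$ and
$s_{1}=\beta^{2}B/A=4/T$. With $x=\alpha\sin\theta$, the equalities \eqref{integrals}
become
\[
\int_{0}^{\alpha}\frac{dx}{r(x)}=\frac{\pi A}{2\beta}=\frac T4,\qquad
\int_{0}^{\alpha}\frac{x^{2}\,dx}{r(x)}=\frac{\pi\beta C}{2}=\gamma^{2}\,\frac{\pi A}{2\beta}.
\]
This is \eqref{periods}, and the second equality of \eqref{periods} forces
$0<\gamma<\alpha$.
\end{proof}

\subsection{Verification of the candidate}

\begin{proposition}\label{minimiser}
For every $T>0$, there is a density $\rho_{T}\in\cL$ such that $\cI_{T}(\rho_{T})=M(T)$
and
\begin{equation}\label{second}
v(\rho_{T})=\frac{1}{3T}\Big(1+\frac{2s_{2}}{s_{1}^{2}}\Big).
\end{equation}
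\end{proposition}

\begin{proof}
Denote by $v_{T}$ the right-hand side of \eqref{second}. On
$\Omega=\C\setminus[-\beta,\beta]$, define, with principal square roots,
\[
R(z)=z^{2}\sqrt{1-\alpha^{2}/z^{2}}\,\sqrt{1-\beta^{2}/z^{2}},\qquad
\varphi(z)=\frac T2\,\frac{z^{2}-\gamma^{2}}{R(z)}.
\]
A subscript $+$ will indicate a boundary value from the upper half-plane.

\emph{Step 1: the expansion at infinity.} For large $z$, we have
$\log\big(\frac2T\varphi(z)\big)=\sum_{j\geq1}\frac{s_{j}}{2j}z^{-2j}$. Since
$s_{1}=4/T$, this gives
\[
\varphi(z)=\frac T2\Big(1+\frac{s_{1}}{2z^{2}}+\frac{s_{1}^{2}+2s_{2}}{8z^{4}}+O(z^{-6})\Big)
=\frac T2+\frac1{z^{2}}+\frac{3v_{T}}{z^{4}}+O(z^{-6}).
\]
There is no term in $1/z$, so $\varphi$ has a primitive $\Phi$ on $\Omega$ such that
\begin{equation}\label{Laurent}
\Phi(z)=\frac T2z-\frac1z-\frac{v_{T}}{z^{3}}+O(z^{-5}).
\end{equation}
This series is odd and has real coefficients, so $\Phi(-z)=-\Phi(z)$ and
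$\Phi(\bar z)=\overline{\Phi(z)}$. The singularities of $\varphi$ are at worst inverse
square roots, so $\Phi$ extends continuously from the upper half-plane to the real line.
There, $\Phi_{+}(-x)=-\overline{\Phi_{+}(x)}$. In particular, $\Phi_{+}(0)=ih$ for some
real number $h$.

\emph{Step 2: the image of the real line.} In the upper half-plane, $R(z)$ is the
product of the principal square roots of the four numbers $z\pm\alpha$, $z\pm\beta$.
Hence
\[
R_{+}=-r\ \text{ on }(-\alpha,\alpha),\qquad R_{+}=\pm ir\ \text{ on }\pm(\alpha,\beta),
\qquad R_{+}=r\ \text{ outside }[-\beta,\beta].
\]
Let us follow $\Phi_{+}(x)$, whose velocity is $\frac T2(x^{2}-\gamma^{2})/R_{+}(x)$, as
$x$ increases from $0$. It starts at $ih$ and moves horizontally, to the right on
$(0,\gamma)$ and to the left on $(\gamma,\alpha)$. By the second equality of
\eqref{periods}, it is back at $ih$ when $x=\alpha$. (If $T\leq\pi^{2}$, this part of the
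path is empty.) On $(\alpha,\beta)$ it moves vertically downwards, and it arrives at $0$
because $\Phi$ is real on $(\beta,\infty)$. It then moves to the right. Consequently,
\begin{itemize}
\item[(a)] $\re\Phi_{+}$ is odd, non-negative on $[0,\infty)$, and zero on
$[\alpha,\beta]$;
\item[(b)] $\im\Phi_{+}$ is even, equal to $h$ on $[0,\alpha]$, decreasing on
$[\alpha,\beta]$, and zero on $[\beta,\infty)$.
\end{itemize}

\emph{Step 3: the height of the slit.} If $T\leq\pi^{2}$, then
$\Phi(z)=\frac T2\sqrt{z^{2}-\beta^{2}}$ and $h=\sqrt T\leq\pi$. If $T>\pi^{2}$, apply
Cauchy's theorem to $\Phi/R$ on a large half-disc of the upper half-plane. This function
has at worst inverse square root singularities on the real line and equals
$\frac{T}{2z}+O(z^{-3})$ at infinity, so that
\[
\lim_{L\to\infty}\int_{-L}^{L}\frac{\Phi_{+}(x)}{R_{+}(x)}\,dx=-\frac{i\pi T}{2}.
\]
By Step 2, the integrand is real for $|x|>\alpha$, and its imaginary part is $-h/r(x)$
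for $|x|<\alpha$. The first equality of \eqref{periods} gives $hT/2=\pi T/2$, that is,
$h=\pi$.

\emph{Step 4: minimality.} Set $\rho_{T}=\frac1\pi\im\Phi_{+}$. By (b) and Step 3, this
function takes its values in $[0,1]$, vanishes outside $[-\beta,\beta]$, and equals $1$
on $(-\alpha,\alpha)$, an interval which is empty for $T\leq\pi^{2}$. The function
$\frac T2z-\Phi(z)$ is holomorphic on $\Omega$ and vanishes at infinity, and its boundary
value from below exceeds its boundary value from above by $2i\pi\rho_{T}$. Cauchy's
formula, on a contour shrinking onto $[-\beta,\beta]$, yields
\begin{equation}\label{Stieltjes}
\frac T2z-\Phi(z)=\int\frac{\rho_{T}(y)}{z-y}\,dy,\qquad z\in\Omega.
\end{equation}
Comparing with \eqref{Laurent}, we find $\int\rho_{T}=1$ and $v(\rho_{T})=v_{T}$. In
particular, $\rho_{T}\in\cL$.

Finally, the function $W(z)=\frac T4\re(z^{2})-\int\log|z-y|\,\rho_{T}(y)\,dy$ is
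continuous on $\C$. By \eqref{Stieltjes}, its horizontal derivative in the upper
half-plane is $\re\Phi$. Integrating along a horizontal segment and letting this segment
descend to the real line, we obtain $W(x)=W(0)+\int_{0}^{x}\re\Phi_{+}$ for $x\in\R$. By
(a), the restriction of $W$ to $\R$ is even, non-decreasing on $[0,\infty)$, and equal to
a constant $w$ on $[\alpha,\beta]$. Thus $W(x)<w$ implies $|x|<\alpha$ and
$\rho_{T}(x)=1$, while $W(x)>w$ implies $|x|>\beta$ and $\rho_{T}(x)=0$. Lemma
\ref{criterion} applies.
\end{proof}

\section{The phase transition}\label{sec:transition}

\subsection{The derivative of the free energy}
Let us introduce the function
\[
\Psi(m)=\frac{(1+m^{2})A(m)^{2}-2C(m)^{2}}{B(m)^{2}}-1,
\]
which is analytic on an open interval containing $[0,1)$ and vanishes at $0$.

\begin{proposition}\label{derivative}
The function $F$ is of class $C^{1}$ on $(0,\infty)$, and
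\[
F'(T)=\frac1{24}-\frac1{2T}-
\begin{cases}
0&\text{if }T\leq\pi^{2},\\[2pt]
\dfrac{\Psi(m(T))}{3T}&\text{if }T>\pi^{2}.
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{param}, the ratio $s_{2}/s_{1}^{2}$ equals $1$ for $T\leq\pi^{2}$ and
$1+\Psi(m(T))$ for $T>\pi^{2}$. In view of \eqref{second}, $v(\rho_{T})$ is therefore a
continuous function of $T$. For $S,T>0$, the inequalities $M(T)\leq\cI_{T}(\rho_{S})$ and
$M(S)\leq\cI_{S}(\rho_{T})$ read
\[
\frac{S-T}{2}\,v(\rho_{S})\leq M(S)-M(T)\leq\frac{S-T}{2}\,v(\rho_{T}).
\]
Hence $M'(T)=\frac12v(\rho_{T})$, and the result follows from Proposition \ref{limit}
and \eqref{second}.
\end{proof}

To compare with \cite{DK,LM}, set $m=k^{2}$. In terms of the complete elliptic integrals
$K$ and $E$, one has $\frac\pi2A=K$, $\frac\pi2C=K-E$ and $\frac\pi2B=2E-(1-k^{2})K$. The
equation \eqref{Tm} is then their relation $T=8EK-4(1-k^{2})K^{2}$, and Step 3 above
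amounts to a proof of Legendre's relation.

\subsection{The third derivative at the critical point}

\begin{proof}[Proof of Theorem \ref{main}]
The limit exists by Proposition \ref{limit}. The function $D(T)=\Psi(m(T))/(3T)$ is
analytic on an open interval containing $[\pi^{2},\infty)$, so Proposition
\ref{derivative} shows that $F$ is analytic on $(0,\infty)\setminus\{\pi^{2}\}$.

From \eqref{series}, we read $A/B=1+\frac18m^{2}+O(m^{3})$ and $C/B=\frac12m+O(m^{2})$.
Therefore
\[
\Psi(m)=\Big(1+\frac14-\frac12\Big)m^{2}+O(m^{3})=\frac34m^{2}+O(m^{3}),
\]
and \eqref{mT} gives
\[
D(T)=\frac{(T-\pi^{2})^{2}}{\pi^{6}}+O\big((T-\pi^{2})^{3}\big).
\]
Thus $D(\pi^{2})=D'(\pi^{2})=0$ and $D''(\pi^{2})=2/\pi^{6}$. By Proposition
\ref{derivative}, the first two equalities imply that $F$ is of class $C^{2}$ on
$(0,\infty)$. Moreover, $F^{(3)}(T)=-T^{-3}$ for $T<\pi^{2}$ and
$F^{(3)}(T)=-T^{-3}-D''(T)$ for $T>\pi^{2}$. The limits of $F^{(3)}$ at $\pi^{2}$ are
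therefore $-1/\pi^{6}$ from the left and $-3/\pi^{6}$ from the right.
\end{proof}

\end{document}
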